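\documentclass[11pt,oneside,a4paper]{amsart}

\usepackage{lmodern}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{exam}{Example}
\newtheorem{claim}{Claim}
\newtheorem*{rmk}{Remark}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{II}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}

\title[Manifolds with horoconvex boundary]{Topology and rigidity of manifolds with horoconvex boundary and Ricci curvature bounded from below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
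In this paper we study compact Riemannian $n$-manifolds, $n\ge3$, with $\Ric\ge-(n-1)g$ and convex boundary. We prove that $H^1(M;\R)=0$ as soon as $\ii_{\p M}\ge g_{|\p M}$. The constant is optimal, and this answers a question of X.~Wang. If moreover $\ii_{\p M}\ge\coth R\,g_{|\p M}$, we show that the first eigenvalue of $\p M$ is at least $(n-1)/\sinh^2R$, with equality only for the hyperbolic ball of radius $R$. This extends a theorem of C.~Xia to negative lower bounds. In dimension $3$, a complete manifold satisfying the latter hypotheses is a compact ball, and the hyperbolic ball is the unique maximizer of both the boundary area and the volume. The main tool is a weighted Bochner formula which requires no control on the Hessian of the weight.
\end{abstract}

\maketitle

\section{Introduction}

A positive lower bound on the Ricci curvature has three classical consequences: the first Betti number vanishes (Bochner), the first eigenvalue is bounded from below (Lichnerowicz) and the manifold is compact (Myers). When the manifold has a boundary, the positivity can be supplied by the second fundamental form $\ii_{\p M}$ instead. One would then like to know how much convexity is needed to make up for a given lower bound on the Ricci tensor.

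For non-negative Ricci curvature, any positive amount is enough. If $M$ is compact and $\ii_{\p M}>0$, then $H^1(M;\R)=0$ and, in dimension $3$, $M$ is a ball (see A.~Fraser and M.M.-C.~Li~\cite{FrLi}). If $M$ is only complete and $\ii_{\p M}\ge g_{|\p M}$, then $M$ is compact. This was conjectured by Li~\cite{Li} and recently proved by Z.~Yan and X.~Zhu~\cite{YaZh} (see also Y.~Fujitani~\cite{Fuj}). The eigenvalue estimate is due to C.~Xia.

\begin{thm}[\cite{Xia}]\label{th:Xia}
Let $(M^n,g)$ be a compact manifold with $\Ric\ge0$ and $\ii_{\p M}\ge g_{|\p M}$. Then the first nonzero eigenvalue of the Laplacian of $\p M$ satisfies $\lambda_1(\p M)\ge n-1$, and equality characterizes the Euclidean unit ball.
\end{thm}

From this, X.~Wang~\cite{Wan} deduced that, in dimension $3$, the unit ball has the largest boundary area and the largest volume among such manifolds.

When $\Ric\ge-(n-1)g$, a definite amount of convexity is necessary: the principal curvatures of a wide tube around a closed hyperbolic geodesic are all close to $1$, the value they take on a horosphere. Wang obtained the following result.

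\begin{thm}[{\cite[Section~3]{Wan}}]\label{th:Wan}
Let $(M^n,g)$, $n\ge3$, be a compact manifold with $\Ric\ge-(n-1)g$. If
\[
\ii_{\p M}>\frac{n-1}{\sqrt{2(n-2)}}\,g_{|\p M},
\]
then $H^1(M;\R)=0$.
\end{thm}

He asked whether this constant is sharp, and suggested that $\ii_{\p M}>g_{|\p M}$ should suffice. Our first result confirms this in every dimension, and includes the limit case.

\begin{thm}\label{th:main}
Let $(M^n,g)$, $n\ge3$, be a compact manifold with $\Ric\ge-(n-1)g$ and $\ii_{\p M}\ge g_{|\p M}$. Then $H^1(M;\R)=0$. If $n=3$, $M$ is diffeomorphic to the $3$-ball.
\end{thm}

The constant $1$ cannot be lowered (see Example~\ref{ex:tube}). Above this threshold, the same method leads to the exact counterpart of Theorem~\ref{th:Xia}. Let $\B_R$ be a closed geodesic ball of radius $R$ in the hyperbolic space $\Hyp^n$.

\begin{thm}\label{th:eigen}
Let $(M^n,g)$, $n\ge3$, be a compact manifold with $\Ric\ge-(n-1)g$ and $\ii_{\p M}\ge\coth R\,g_{|\p M}$ for some $R\in(0,+\infty)$. Then
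\[
\lambda_1(\p M)\ge\frac{n-1}{\sinh^2R}.
\]
Equality occurs exactly when $(M,g)$ is isometric to $\B_R$.
\end{thm}

Two closely related sharp estimates have recently turned out to be false under Ricci bounds. F.~Li and Y.~Zhao~\cite{LiZh} showed that the hemisphere does not minimize $\lambda_1(\p M)$ when $\Ric\ge(n-1)g$ and $\ii_{\p M}\ge0$. J.~Sun, L.~Wang and T.~Wang~\cite{SuWaWa} disproved Escobar's conjecture, which is the Steklov version of Theorem~\ref{th:Xia}. Under a negative Ricci lower bound, integral inequalities on $\p M$ were obtained by P.~Miao and X.~Wang~\cite{MiWa}, but they are not sharp (see the introduction of~\cite{Wan}).

In dimension $3$, compactness need not be assumed and we get a full comparison with the model.

\begin{thm}\label{th:dim3}
Let $(M^3,g)$ be a complete manifold with $\Ric\ge-2g$ and $\ii_{\p M}\ge\coth R\,g_{|\p M}$ for some $R\in(0,+\infty)$. Then
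\begin{itemize}
\item $M$ is compact and diffeomorphic to the $3$-ball;
\item $|\p M|\le|\p\B_R|=4\pi\sinh^2R$;
\item $|M|\le|\B_R|$.
\end{itemize}
If one of the two inequalities is an equality, $(M,g)$ is isometric to $\B_R$.
\end{thm}

The horoball shows that compactness fails for $R=+\infty$, so the first item extends the theorem of Yan and Zhu to its optimal range when $n=3$. For $n\ge4$, we obtain compactness only when the principal curvatures are bounded from below by a constant larger than $\frac{n-1}{2\sqrt{n-2}}$ (Theorem~\ref{th:compact}). We do not know whether this constant can be replaced by $1$, nor whether the area estimate holds in these dimensions.

Our proof of Theorem~\ref{th:eigen} resembles the proof by L.~Mazet and A.~Mendes~\cite{MaMe} of the rigidity of the Euclidean half-ball, which builds on R.C.~Reilly~\cite{Rei} and Xia~\cite{Xia} (see also F.~Hang and X.~Wang~\cite{HaWa}). A function given by the intrinsic geometry of the boundary is extended to the interior by an equation that it satisfies in the model. The Bochner formula is then compared with the normal derivative of the squared norm of the gradient.

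With a negative lower bound, this scheme needs a weight. Weighted Reilly formulas were introduced by G.~Qiu and Chao Xia~\cite{QiXi}, and a weight depending on the distance to the boundary was used by Chao Xia and C.~Xiong~\cite{XiXi}. These formulas contain the Hessian of the weight, which is why they are applied under sectional curvature bounds. Here the weight is differentiated only once. The resulting term is absorbed, along the geodesics normal to $\p M$, by a trace inequality. Trace inequalities are already combined with the Bochner formula in~\cite{YaZh,Fuj}, where they are applied to the norm of the gradient. To reach the sharp constants, we apply ours to a quadratic form which treats the normal and tangential derivatives differently, and we take as weight the exponential of the torsion function of the model.

\subsection*{Organization of the paper}
Section~\ref{sec:prel} contains the trace inequality and the weighted Bochner formula. We use them in Section~\ref{sec:top} to prove Theorem~\ref{th:main}, and in Section~\ref{sec:rigid} to obtain a characterization of $\B_R$ that implies Theorem~\ref{th:eigen}. Section~\ref{sec:complete} deals with complete manifolds and ends with the proof of Theorem~\ref{th:dim3}. Some elementary inequalities satisfied by the weight are checked in Appendix~\ref{sec:weight}.

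\subsection*{Notations}
Throughout the paper, including the statements above, $M$ is smooth and connected, with nonempty smooth boundary. Its dimension is $n\ge3$ and we write $m=n-1$. The scalar product is $(\cdot,\cdot)$. The operators $\nabla$, $\Div$ and $\Delta$ are those of $M$, and the ones of $\p M$ carry the subscript $\p$.

\section{Preliminaries}\label{sec:prel}

\subsection{Definitions}

Let $\nu$ be the outward unit normal to $\p M$. We set $\ii(X,Y)=\ii_{\p M}(X,Y)=(\nabla_X\nu,Y)$ and call $H$ its trace. Let $v$ be a $C^2$ function, $f=v_{|\p M}$ and $\chi=\p_\nu v$. Along $\p M$, we have $\nabla^2v(\nu,\nu)=\Delta v-\Delta_\p f-H\chi$ and $\nabla^2v(\nabla_\p f,\nu)=(\nabla_\p f,\nabla_\p\chi)-\ii(\nabla_\p f,\nabla_\p f)$. Hence
\begin{equation}\label{eq:normal}
\nabla^2v(\nabla v,\nu)=(\nabla_\p f,\nabla_\p\chi)-\ii(\nabla_\p f,\nabla_\p f)+\chi(\Delta v-\Delta_\p f-H\chi).
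\end{equation}

\begin{defn}
For $R\in(0,+\infty]$, we say that $(M,g)$ \emph{satisfies} $(C_R)$ if $\Ric\ge-mg$ and $\ii\ge\coth R\,g_{|\p M}$, where $\coth(+\infty)=1$.
\end{defn}

Let $d$ be the distance function to $\p M$. We will use the following result of A.~Kasue.

\begin{thm}[{\cite[Theorem~A]{Kas}}]\label{th:Kas}
Let $M$ be compact with $\Ric\ge-mg$ and $H\ge m\coth R$, where $R<+\infty$. Then $d\le R$ and, if $d=R$ at some point, $M$ is isometric to $\B_R$.
\end{thm}

\subsection{The trace inequality}\label{subsec:trace}

Until the end of this section, $M$ is compact, satisfies $(C_R)$, and $d<R$ on $M$. We define
\[
r=R-d,\quad h=\coth r\quad\text{if }R<+\infty,\qquad\qquad r=-d,\quad h=1\quad\text{if }R=+\infty.
\]
In both cases $h$ is bounded.

For $x\in\p M$, let $t_x$ be the cut time of the geodesic $\gamma_x(t)=\exp_x(-t\nu)$. We call $\gamma_x([0,t_x))$ a \emph{ray}. The rays foliate an open subset $\Omega\subset M$ of full measure, on which $r$ is smooth and the volume element is $J(x,t)\,dt\,dx$ with $J(x,0)=1$. On $\Omega$, let $N=\nabla r$, so that $\nabla_NN=0$ and $N=\nu$ along $\p M$. \emph{A prime always denotes the derivative in the direction $N$}, that is $\p_r=-\p_t$. The Heintze--Karcher comparison~\cite{HeKa} reads
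\begin{equation}\label{eq:HK}
J'\ge mhJ.
\end{equation}
For a function $G$ on $\Omega$, we write
\[
DG=G'+mhG.
\]

\begin{lem}\label{lem:trace}
Let $G\ge0$ be a $C^1$ function on $\Omega$ such that $G$ and $G'$ are bounded. Then
\[
\int_MDG\le\int_{\p M}G.
\]
In case of equality, for almost every $x\in\p M$, the infimum of $G$ on the ray from $x$ is zero.
\end{lem}

\begin{proof}
Integrating $(GJ)'$ along the ray from $x$, we get
\[
G(x)-\int_0^{t_x}(DG)J\,dt=\lim_{t\to t_x}GJ+\int_0^{t_x}G\,(J'-mhJ)\,dt.
\]
Both terms on the right are non-negative by \eqref{eq:HK}, and integration over $\p M$ gives the inequality. If both vanish and $G$ has a positive infimum on the ray, then $J'=mhJ$ and $J\to0$ as $t\to t_x$. This is impossible since $h$ is bounded.
\end{proof}

\subsection{The weighted Bochner formula}\label{subsec:bochner}

Let us define
\[
\ell=\frac{m}{\sinh^mr}\int_0^r\sinh^mt\,dt\quad\text{if }R<+\infty,\qquad\qquad\ell=1\quad\text{if }R=+\infty.
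\]
Our weight is the function $\psi$ of $r$ such that $\psi'=2\ell\psi$ and $\psi=1$ on $\p M$. It is positive and Lipschitz on $M$. By construction,
\begin{equation}\label{eq:ell}
D\ell=m\qquad\text{and}\qquad D(\psi\ell)=\psi\,(m+2\ell^2).
\end{equation}

Let $X$ be a vector field of class $W^{2,p}$, $p>n$, such that $S=\nabla X$ is symmetric. We set
\[
\delta=\Div X\qquad\text{and}\qquad Y=\nabla_XX-\delta X.
\]
The field $\psi Y$ is of class $W^{1,p}$, so
\begin{equation}\label{eq:stokes}
\int_M\Div(\psi Y)=\int_{\p M}(Y,\nu).
\end{equation}
On $\Omega$, we decompose $X=aN+T$ with $T\perp N$. Since $N$ is parallel along the rays, $T'=\nabla_NT$ is orthogonal to $N$ and $S(N)=a'N+T'$. In particular $a'$ and $T'$ are bounded.

\begin{lem}\label{lem:bochner}
Almost everywhere on $M$, we have
\begin{multline*}
\frac1\psi\Big(\Div(\psi Y)+D\big(\psi\ell|T|^2\big)\Big)\\
\ge2|T'+\ell T|^2+a'^2+\frac1m(\delta-a')^2-\delta^2-ma^2+2\ell a(a'-\delta).
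\end{multline*}
\end{lem}

\begin{proof}
The Bochner formula is $\Div Y=|S|^2-\delta^2+\Ric(X,X)$, and $\Ric(X,X)\ge-ma^2-m|T|^2$. The trace of $S$ on $N^\perp$ is $\delta-a'$, so
\[
|S|^2\ge a'^2+2|T'|^2+\frac1m(\delta-a')^2.
\]
Next, $(\nabla\psi,Y)=2\ell\psi\,(Y,N)=2\ell\psi\big(a(a'-\delta)+(T,T')\big)$. Finally, by \eqref{eq:ell},
\[
D\big(\psi\ell|T|^2\big)=\psi\big((m+2\ell^2)|T|^2+2\ell(T,T')\big).
\]
After division by $\psi$, the terms that contain $T$ or $T'$ add up to $2|T'+\ell T|^2$.
\end{proof}

\section{Topological control}\label{sec:top}

This section contains the proof of Theorem~\ref{th:main}, which we split into two statements.

\begin{prop}\label{prop:b1}
If $M$ is compact and satisfies $(C_\infty)$, then $H^1(M;\R)=0$.
\end{prop}

\begin{proof}
By Hodge theory with the absolute boundary condition~\cite{Sch}, each class in $H^1(M;\R)$ is represented by a smooth closed and co-closed $1$-form that vanishes on $\nu$. Let $X$ be the dual vector field. Then $\nabla X$ is symmetric, $\delta=0$ and, along $\p M$, $a=0$ and $(Y,\nu)=-\ii(X,X)$. We have to show that $X=0$.

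Here $h=\ell=1$. Let us consider
\[
G=\psi\,(|T|^2+2a^2).
\]
Since $D(2\psi a^2)=\psi\big((2m+4)a^2+4aa'\big)$, Lemma~\ref{lem:bochner} gives $\Div(\psi Y)+DG\ge\psi E$, where
\begin{align*}
E&=2|T'+T|^2+\frac{m+1}{m}a'^2+6aa'+(m+4)a^2\\
&=2|T'+T|^2+\frac{m+1}{m}\Big(a'+\frac{3m}{m+1}a\Big)^2+\frac{(m-2)^2}{m+1}a^2.
\end{align*}
By \eqref{eq:stokes} and Lemma~\ref{lem:trace},
\[
0\le\int_M\psi E\le\int_{\p M}(Y,\nu)+\int_MDG\le\int_{\p M}\big(|X|^2-\ii(X,X)\big)\le0.
\]
So $E=0$ on $\Omega$ and equality holds in Lemma~\ref{lem:trace}.

From $T'=-T$, we see that $\psi|T|^2$ is constant along each ray. Thus $G\ge|X(x)|^2$ on the ray from $x$, and the equality case of Lemma~\ref{lem:trace} gives $X=0$ on $\p M$. Now $T$ and $a$ vanish at the origin of each ray and solve the linear equations $T'=-T$ and $a'=-\frac{3m}{m+1}a$. Hence $X=0$ on $\Omega$, and then on $M$.
\end{proof}

\begin{prop}\label{prop:ball}
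If $M^3$ is compact and satisfies $(C_\infty)$, then it is diffeomorphic to the $3$-ball.
\end{prop}

\begin{proof}
Let $\widehat M$ be $M$ if it is orientable, and its orientable double cover otherwise. The first Betti number of a compact orientable $3$-manifold is at least the sum of the genera of its boundary components. By Proposition~\ref{prop:b1}, $\p\widehat M$ is therefore a union of spheres. The same is then true for the universal cover $\widetilde M$, which is complete and satisfies $(C_\infty)$.

Let us assume that $\p\widetilde M$ is not connected. Since its components are compact, there is a shortest geodesic $\gamma:[-L,L]\to\widetilde M$ from one of them to the union of the others. It is orthogonal to the boundary at both ends. Let $E_1,E_2$ be orthonormal parallel normal fields along $\gamma$. The sum of the second variations of length in the directions $\cosh t\,E_i$ is at most
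\[
2\int_{-L}^L(\sinh^2t+\cosh^2t)\,dt-4\cosh^2L=4\cosh L\,(\sinh L-\cosh L)<0,
\]
a contradiction.

So $\p\widetilde M$ is a single sphere. The deck group acts freely and properly on it, hence is finite, and $\widetilde M$ is compact. By the Poincar\'e conjecture, proved by G.~Perelman (see~\cite{MoTi}), a compact simply connected $3$-manifold bounded by one sphere is diffeomorphic to the ball. Brouwer's fixed point theorem then shows that the deck group is trivial.
\end{proof}

\begin{exam}\label{ex:tube}
The closed tubular neighborhood of radius $t$ of a geodesic of $\Hyp^n$ has principal curvatures $\tanh t$ and $\coth t$. Its quotient by a translation along the geodesic is compact and has first Betti number $1$. Letting $t\to+\infty$, we see that, for every $c<1$, Theorem~\ref{th:main} fails under the hypothesis $\ii\ge c\,g_{|\p M}$.
\end{exam}

\section{Rigidity of the hyperbolic ball}\label{sec:rigid}

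We are going to deduce Theorem~\ref{th:eigen} from the following characterization of $\B_R$.

\begin{thm}\label{th:rigid}
Let $M$ be compact and satisfy $(C_R)$ with $R<+\infty$. If $\lambda=m/\sinh^2R$ is an eigenvalue of $-\Delta_\p$, then $M$ is isometric to $\B_R$.
\end{thm}

We argue by contradiction. By Theorem~\ref{th:Kas}, we may assume that $d<R$ on $M$. So Subsections~\ref{subsec:trace} and~\ref{subsec:bochner} apply, and $r$ takes its values in a compact subset of $(0,+\infty)$. Let us introduce three more functions of $r$:
\begin{equation}\label{eq:kbq}
k=\ell'=m(1-h\ell),\qquad b=h-\ell,\qquad q=\frac km-\ell b.
\end{equation}
Using $h'=1-h^2$, one checks that
\begin{equation}\label{eq:ids}
\begin{gathered}
b'+b^2=q-k,\qquad Dk=mb-hk,\\
mhb-k=\frac m{\sinh^2r},\qquad\ell b=1-\frac km-\ell^2.
\end{gathered}
\end{equation}
The proof of the next statement is postponed to Appendix~\ref{sec:weight}.

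\begin{claim}\label{cl:weight}
For every $r>0$, we have $0<\ell<1$ and $0<\ell b<k<2\ell b$.
\end{claim}

Given a smooth function $f$ on $\p M$, we consider the problem
\begin{equation}\label{eq:dirichlet}
\begin{cases}
\Delta u=qu&\text{on }M,\\
u=f&\text{on }\p M.
\end{cases}
\end{equation}
As $q$ is Lipschitz, any weak solution belongs to $W^{3,p}(M)$ for all $p<+\infty$ (see \cite[Chapter~9]{GiTr}). The potential $q$ is chosen so that, on $\B_R$, the extension of a first eigenfunction satisfies $u'=bu$. We show that this identity is forced on $M$ as well.

\begin{claim}\label{cl:key}
Let $f$ be a solution of $\Delta_\p f=-\lambda f$, possibly zero, and let $u$ solve \eqref{eq:dirichlet}. Write $\nabla u=aN+T$ and define
\[
z=a-bu,\qquad G=\psi\Big(\ell|T|^2+k(bu^2+2uz)+2\ell z^2\Big).
\]
Then $G\ge0$, $z=0$ on $\Omega$, and equality holds for $G$ in Lemma~\ref{lem:trace}.
\end{claim}

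\begin{proof}[Proof of Claim~\ref{cl:key}]
The quadratic form $kbu^2+2kuz+2\ell z^2$ has determinant $k(2\ell b-k)$. By Claim~\ref{cl:weight} it is positive definite, so $G\ge0$ and Lemma~\ref{lem:trace} applies.

Let us first work in the interior, with $X=\nabla u$ and $\delta=qu$. We set $w=z'+bz$. Since $u'=a=bu+z$, \eqref{eq:ids} gives
\[
a'=(q-k)u+w\qquad\text{and}\qquad\delta-a'=ku-w.
\]
The lower bound in Lemma~\ref{lem:bochner} is thus $2|T'+\ell T|^2+Q_1$, with
\[
Q_1=\big((q-k)u+w\big)^2+\frac1m(ku-w)^2-q^2u^2-m(bu+z)^2+2\ell(bu+z)(w-ku).
\]
By \eqref{eq:ell} and \eqref{eq:ids}, the two other terms of $G$ contribute
\begin{align*}
Q_2&=\frac1\psi D\big(\psi k(bu^2+2uz)\big)\\
&=(mb-hk+2\ell k)(bu^2+2uz)+k\big((q-k+b^2)u^2+2buz+2z^2+2uw\big),\\
Q_3&=\frac1\psi D\big(2\psi\ell z^2\big)=(2m+4\ell^2)z^2+4\ell z(w-bz).
\end{align*}
In $Q=Q_1+Q_2+Q_3$, the coefficients of $u^2$, $uw$ and $uz$ are respectively
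\[
k\Big(\frac km-q-b(h-b)\Big),\qquad2\Big(q-\frac km+\ell b\Big),\qquad2k(b+\ell-h).
\]
All three vanish by \eqref{eq:kbq}. What remains is
\[
Q=\frac{m+1}mw^2+6\ell zw+(m+2k+4\ell^2-4\ell b)z^2=\frac{m+1}m\Big(w+\frac{3m\ell}{m+1}z\Big)^2+\kappa z^2,
\]
where, by the last identity in \eqref{eq:ids},
\[
\kappa=m-4+8\ell^2+(2m+4)\frac km-\frac{9m\ell^2}{m+1}.
\]
The same identity turns $k>\ell b$ into $(m+1)\frac km>1-\ell^2$. Therefore
\[
(m+1)\kappa>m(m-1)-(3m-4)\ell^2>(m-2)^2\ge0.
\]
We have obtained
\begin{equation}\label{eq:interior}
\Div(\psi Y)+DG\ge\psi\kappa z^2,\qquad\text{with }\kappa>0.
\end{equation}

Let us now look at the boundary, where $r=R$, $T=\nabla_\p f$ and $\chi=a=bf+z$. Using \eqref{eq:normal}, an integration by parts and $\ii\ge h\,g_{|\p M}$, we have
\[
\int_{\p M}(Y,\nu)=\int_{\p M}\big(2\lambda f\chi-H\chi^2-\ii(T,T)\big)\le\int_{\p M}\big(2\lambda f\chi-mh\chi^2-h|T|^2\big).
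\]
We add the integral of $G$ and use $\int_{\p M}|T|^2=\lambda\int_{\p M}f^2$ to get
\[
\int_{\p M}\big((Y,\nu)+G\big)\le\int_{\p M}\Big((\lambda+k-mhb)(bf^2+2fz)+(2\ell-mh)z^2\Big).
\]
At $r=R$, we have $\lambda+k-mhb=0$ by \eqref{eq:ids}, and $2\ell<2<mh$. So the right-hand side is non-positive. Together with \eqref{eq:interior}, \eqref{eq:stokes} and Lemma~\ref{lem:trace}, this gives
\[
0\le\int_M\psi\kappa z^2\le\int_{\p M}(Y,\nu)+\int_MDG\le\int_{\p M}\big((Y,\nu)+G\big)\le0,
\]
and the Claim follows.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:rigid}]
The identity $z=0$ means $u'=bu$, that is,
\begin{equation}\label{eq:ray}
u(\gamma_x(t))=f(x)\exp\Big(-\int_{R-t}^Rb(r)\,dr\Big).
\end{equation}
For $f=0$, this shows that the homogeneous problem \eqref{eq:dirichlet} has only the zero solution. By the Fredholm alternative, \eqref{eq:dirichlet} can then be solved for every $f$.

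Let $f$ be a nonzero eigenfunction associated with $\lambda$. By Claim~\ref{cl:key}, $G\ge\psi kbu^2$. By \eqref{eq:ray}, $G$ has a positive infimum on the ray from $x$ whenever $f(x)\neq0$. Such points form a nonempty open subset of $\p M$, which contradicts the equality case of Lemma~\ref{lem:trace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:eigen}]
Assume that $\lambda_1(\p M)\le m/\sinh^2R$, and define $R_0\in[R,+\infty)$ by $\lambda_1(\p M)=m/\sinh^2R_0$. Since $\coth R\ge\coth R_0$, $M$ satisfies $(C_{R_0})$. By Theorem~\ref{th:rigid}, it is isometric to $\B_{R_0}$. Its principal curvatures are then $\coth R_0$, so $(C_R)$ forces $R_0=R$. Conversely, $\p\B_R$ is a round sphere of radius $\sinh R$, whose first eigenvalue is $m/\sinh^2R$.
\end{proof}

\section{Complete manifolds}\label{sec:complete}

In this section we apply \eqref{eq:normal} to the distance from an interior point. It leads to the following compactness result, whose threshold equals $1$ when $n=3$.

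\begin{thm}\label{th:compact}
Let $M$ be complete with $\Ric\ge-mg$ and $\ii\ge c\,g_{|\p M}$, where $c>\frac m{2\sqrt{m-1}}$. Then $M$ is compact and $\pi_1(M)$ is finite.
\end{thm}

\begin{proof}
Let $o$ be an interior point and let $\rho$ be the restriction to $\p M$ of the distance from $o$. For $\xi\in T\p M$ with $|\xi|<1$, we write $\Phi(\xi)=\xi/\sqrt{1-|\xi|^2}$.

\begin{claim}\label{cl:div}
The function $|\nabla_\p\rho|$ is locally bounded away from $1$. Moreover, if $Z=\Phi(\nabla_\p\rho)$, then, in the sense of distributions,
\begin{equation}\label{eq:div}
\Div_\p Z\le m\coth\rho\,\sqrt{1+|Z|^2}-c\,(m+|Z|^2).
\end{equation}
\end{claim}

Let us admit the Claim for the moment. We choose $\rho_0>0$ such that
\[
\eps=c-\frac{m\coth\rho_0}{2\sqrt{m-1}}>0.
\]
Since $m+|Z|^2\ge2\sqrt{m-1}\sqrt{1+|Z|^2}$, the right-hand side of \eqref{eq:div} is at most $-\eps(m+|Z|^2)$ on $\{\rho\ge\rho_0\}$.

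Let $L=\rho_0+1/\eps$ and $j>L$. Let $\eta$ be the continuous function which vanishes outside $[\rho_0,j+1]$, equals $1$ on $[L,j]$, and is affine on the two remaining intervals. By completeness, $\eta(\rho)^2$ has compact support, so we can test \eqref{eq:div} against it. As $0\le(\nabla_\p\rho,Z)\le|Z|$, the region where $\eta$ decreases can be discarded, and
\[
\eps\int_{\p M}\eta(\rho)^2(m+|Z|^2)\le\int_{\{\rho<L\}}2\eps\,\eta(\rho)|Z|\le\eps\int_{\{\rho<L\}}\big(\eta(\rho)^2|Z|^2+1\big).
\]
Letting $j\to+\infty$, we obtain
\[
m\,|\{\rho\ge L\}|\le|\{\rho<L\}|<+\infty.
\]
So $\p M$ has finite area, and more than half of it lies within distance $L$ of $o$. The point $o$ is arbitrary and $L$ does not depend on it. Hence any two balls of radius $L$ with interior centers meet, the diameter of $M$ is at most $2L$, and $M$ is compact. The same applies to its universal cover, so $\pi_1(M)$ is finite.

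\begin{proof}[Proof of Claim~\ref{cl:div}]
Let us first consider a smooth function $v$ near a boundary point, with $|\nabla v|=1$ and $\chi=\p_\nu v>0$. If $f=v_{|\p M}$, the field $V=\Phi(\nabla_\p f)$ equals $\nabla_\p f/\chi$, and $1/\chi=\sqrt{1+|V|^2}$. The left-hand side of \eqref{eq:normal} vanishes, so dividing by $\chi^2$ we get
\begin{equation}\label{eq:smooth}
\Div_\p V=\frac{\Delta v}\chi-H-\ii(V,V)\le\Delta v\,\sqrt{1+|V|^2}-c\,(m+|V|^2).
\end{equation}

Let $x\in\p M$ and let $\gamma:[0,\rho(x)]\to M$ be a shortest path from $o$ to $x$. Because the boundary is strictly convex, $\gamma$ is a geodesic which meets $\p M$ only at $x$, and does so transversally. The shortest paths from $o$ to a compact subset of $\p M$ form a compact family, so their angle with $\p M$ is locally bounded from below.

We view $M$ as a domain in a slightly larger manifold. By transversality, small variations of $\gamma$ whose end-point stays in $M$ remain in $M$. In particular the index form of $\gamma$ is non-negative. So, for $0<t<\rho(x)$, no point of $\gamma((t,\rho(x)])$ is conjugate to $\gamma(t)$. Using the branch of the inverse given by $\gamma$, the function
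\[
v_t=t+\big|\exp_{\gamma(t)}^{-1}(\cdot)\big|
\]
is smooth near $x$, has unit gradient, and touches $\rho$ from above at $x$ along $\p M$. Besides, $\p_\nu v_t(x)>0$ and, by Laplacian comparison, $\Delta v_t(x)\le m\coth(\rho(x)-t)$.

These barriers have three consequences. First, where $\rho$ is differentiable, $\nabla_\p\rho$ is the tangential part of the final velocity of $\gamma$, which gives the first assertion. Second, if $\rho(x)-t$ is a fixed small number, the Hessian of $v_t$ at $x$ is bounded locally uniformly in $x$, so $\rho$ is locally semiconcave. By Alexandrov's theorem, it is twice differentiable almost everywhere. Third, the operator $f\mapsto\Div_\p\Phi(\nabla_\p f)$ is elliptic. Applying \eqref{eq:smooth} to $v_t$ and letting $t\to0$, we thus see that \eqref{eq:div} holds at each point where $\rho$ is twice differentiable.

It remains to pass to distributions. Let $\phi\ge0$ be a test function supported in a chart, and let $\rho_i$ be mollifications of $\rho$ in this chart. Their first and second derivatives converge almost everywhere to the pointwise derivatives of $\rho$ (see \cite[Chapter~6]{EvGa}). On the support of $\phi$ and for large $i$, $|\nabla_\p\rho_i|$ stays away from $1$ and the Hessians of the $\rho_i$ are uniformly bounded from above. Hence the fields $Z_i=\Phi(\nabla_\p\rho_i)$ are uniformly bounded and their divergences are uniformly bounded from above. Dominated convergence and Fatou's lemma give
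\[
-\int_{\p M}(\nabla_\p\phi,Z)=\lim_i\int_{\p M}\phi\Div_\p Z_i\le\int_{\p M}\phi\,\lim_i\Div_\p Z_i,
\]
and we conclude with the pointwise inequality.
\end{proof}

Theorem~\ref{th:compact} is now proved.
\end{proof}

\begin{rmk}
If $\Ric\ge0$ and $\ii\ge c\,g_{|\p M}$ for some $c>0$, a rescaling makes $c$ as large as we wish. So, for $n\ge3$, Theorem~\ref{th:compact} contains the theorem of Yan and Zhu~\cite{YaZh}.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{th:dim3}]
Here $m=2$ and $\coth R>1$, so $M$ is compact by Theorem~\ref{th:compact}. It is a ball by Proposition~\ref{prop:ball}. Let us assume that $M$ is not isometric to $\B_R$ and show that both inequalities are strict.

By Theorem~\ref{th:eigen}, $\lambda_1(\p M)>2/\sinh^2R$. A theorem of J.~Hersch~\cite{Her} states that $\lambda_1(\Sigma)|\Sigma|\le8\pi$ for every Riemannian $2$-sphere $\Sigma$. Thus $|\p M|<4\pi\sinh^2R$. By Theorem~\ref{th:Kas}, $d<R$, so we can apply Lemma~\ref{lem:trace} to $G=\ell$. Since $D\ell=2$, we get
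\[
|M|\le\frac{\ell(R)}2|\p M|<4\pi\int_0^R\sinh^2t\,dt=|\B_R|.\qedhere
\]
\end{proof}

\appendix

\section{Study of the weight}\label{sec:weight}

We prove here Claim~\ref{cl:weight}. The functions $\ell$, $k$ and $b$ are seen as functions of $r\in(0,+\infty)$, and $m\ge2$. Since
\[
\Big(\frac{\sinh^{m+1}r}{\cosh r}\Big)'=\Big(m+\frac1{\cosh^2r}\Big)\sinh^mr,
\]
we have $0<\ell<\tanh r$. It follows that $\ell<1$, $b>0$, $0<k<m$ and $0<\ell b<1$.

Let $P=\ell b$. By \eqref{eq:ids}, $P=1-\frac km-\ell^2$ and $k'+(m+1)hk=mb$. As $h(1-\ell^2)=b+\frac{\ell k}m$, we deduce
\[
P'+(m+1)hP=-b-2\ell k+(m+1)h(1-\ell^2)=mb-\frac{m-1}m\ell k.
\]
So the functions $F_1=k-P$ and $F_2=2P-k$ satisfy
\begin{gather*}
F_1'+(m+1)hF_1=\frac{m-1}m\ell k>0,\\
F_2'+\Big((m+1)h-\frac{2(m-1)}m\ell\Big)F_2=\frac bm\big(m^2-4(m-1)\ell^2\big)>0.
\end{gather*}
In the second line we substituted $k=2\ell b-F_2$ and used $m^2\ge4(m-1)$. Therefore
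\[
F_1\sinh^{m+1}r\qquad\text{and}\qquad F_2\sinh^{m+1}r\,\exp\Big(-\frac{2(m-1)}m\int_0^r\ell\Big)
\]
are increasing. Both tend to $0$ as $r\to0$, because $F_1$ and $F_2$ are bounded. Hence $F_1$ and $F_2$ are positive, that is, $\ell b<k<2\ell b$.

\end{document}
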